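\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\QED}{\rule{0.4em}{2ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\state}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\head}[1]{{\normalsize\bf #1}}
\begin{document}

\begin{center}
{\large\bf SHARP GLOBAL EXISTENCE AND SMALL ENERGY\\
BLOW-UP FOR WAVE MAPS WITH TORSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Cauchy problem for wave maps with torsion is studied on 2+1
dimensional Minkowski space. Translation equivariant solutions are shown
to be global under a Lorentz invariant condition on the coupling, which is
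optimal and which always holds for compact targets. Without symmetry, the
small energy regularity theorem for wave maps is shown to fail: for every
nonzero coupling there is a smooth compact target for which smooth data of
arbitrarily small energy blow up in finite time.
\end{abstract}

\section{\head{INTRODUCTION}}

Let $(N,g)$ be a connected Riemannian manifold with a two-form $p$. Let
$\lambda$ be a constant, and let $v$ be a constant one-form on Minkowski
space $\R^{2+1}$, with metric $\eta=-dt^2+dx^2+dy^2$. A wave map with
torsion, in the sense of Anco and Isenberg \cite{AI}, is a critical point
$\psi:\R^{2+1}\to N$ of
\begin{equation}
\int\Big(\eta^{\mu\nu}g(\partial_\mu\psi,\partial_\nu\psi)
+\lambda\epsilon^{\mu\nu\sigma}v_\sigma\,
p(\partial_\mu\psi,\partial_\nu\psi)\Big).
\label{action}
\end{equation}
We take $\epsilon^{txy}=1$; the other choice only changes the sign of
$\lambda$. Define a product of tangent vectors by
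$g(A\times B,C)=dp(A,B,C)$, and let $D$ be the pulled back Levi-Civita
connection. The field equation is
\begin{equation}
-D_t\psi_t+D_x\psi_x+D_y\psi_y=
\lambda\big(v_t\,\psi_x\times\psi_y+v_x\,\psi_y\times\psi_t
+v_y\,\psi_t\times\psi_x\big).
\label{WM}
\end{equation}
Its form is preserved by proper Lorentz transformations, with $v$
transforming as a covector. It is also invariant under dilations, and so is
the energy
\begin{equation}
E=\tfrac12\int_{\R^2}\big(|\psi_t|^2+|\psi_x|^2+|\psi_y|^2\big)\,dx\,dy .
\label{energy}
\end{equation}
The conserved quantity is $E+\lambda v_t\int p(\psi_x,\psi_y)$. We write
\[
m=\lambda^2(v_t^2-v_x^2-v_y^2),\qquad
\|p\|=\sup\{p(A,B):|A|=|B|=1\}.
\]

Without torsion the theory is well developed. Smooth solutions in 1+1
dimensions are global \cite{Gu,GV}. In 2+1 dimensions, smooth data of
small energy have global smooth solutions; this is due to Tao \cite{Tao}
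for spheres and to Tataru \cite{Tat} for all compact targets. The same
holds below the least energy of a nonconstant harmonic sphere \cite{ST},
while blow-up can occur above it \cite{KST,RR}.

Much less is known with torsion. Anco and Isenberg proved global existence
for translation invariant maps. Their main results (Theorems 2--5 of
\cite{AI}) extend this to translation equivariant maps into Lie groups,
when $\lambda$ is small enough for the conserved energy density to be
positive definite, that is, when $|\lambda v_t|\,\|p\|<1$. They left the
unreduced problem open. Two special cases of it have been studied. One is
Ward's integrable chiral model \cite{Ward,Wu}. The other is the wave
constant mean curvature equation, for which Chanillo and Yung found blow-up
for a class of large data and excluded self-similar blow-up
\cite{CY1,CY2}. The null forms on the right of (\ref{WM}) are known to
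behave worse in two space dimensions than the wave map null form
\cite{Zhou,GN}. To our knowledge it has not been decided whether the
theorem of Tao and Tataru extends to (\ref{WM}).

In Section 2 we prove global existence for translation equivariant maps
into general complete targets (Theorem 1). For compact targets there is no
condition on the coupling. For Lie groups it is enough that $m\|p\|^2<1$,
which is no restriction when $v$ is spacelike or null. In Section 3 we show
that our condition cannot be weakened (Theorem 2).

Our main result is that nothing of this kind survives when the symmetry is
dropped, even for small data. For every $\lambda v\neq0$ there is a smooth
compact target on which (\ref{WM}) has solutions of arbitrarily small
energy that blow up in finite time (Theorem 3). The reason is that a large
boost magnifies $v$ by its Lorentz factor $\gamma$. In the boosted frame
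there is then a static sphere of constant mean curvature with radius of
order $1/\gamma$, and in the original frame its energy is of order
$1/\gamma$. In Section 4 we make this sphere collapse by means of a smooth
external force. In Section 5 we absorb the force into the metric of the
target. Section 6 lists what remains open, and the appendix solves a linear
problem used in Section 4.

Several ingredients have precedents. Solitons whose amplitude depends on
their velocity appear in \cite{Ward}. Expansions about a shrinking harmonic
sphere are used in \cite{KST,RR}. The collapse of a degree one bubble under
the influence of an ambient field was established in \cite{JLR}; for
equivariant wave maps of higher degree that field cannot be smooth
\cite{JYZ}. Treating an infinitely flat error as a smooth force is a device
from fluid mechanics (see, e.g., \cite{LR}). Fitting the nonlinearity or
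the target to a prescribed singular solution has been done for
supercritical problems, as in \cite{Tao2,Wei}.

We use the standard local theory of semilinear wave systems
\cite{Sogge,SS} in the following form. Smooth data have a local smooth
solution, which is unique in backward light cones. For periodic data the
solution continues as long as it stays in a compact set and its first
derivatives are bounded. Data that are constant outside a fixed disc, and
sufficiently close to a constant in $C^j$ for a large $j$, have a smooth
solution for unit time.

\section{\head{GLOBAL EXISTENCE FOR EQUIVARIANT\\ WAVE MAPS WITH TORSION}}

Let $N$ be complete, and let $X$ be a Killing field whose flow $\exp(yX)$
preserves $p$. We call $\psi$ translation equivariant if
$\psi(t,x,y)=\exp(yX)\phi(t,x)$. Then (\ref{WM}) reduces to
\begin{equation}
D_t\phi_t-D_x\phi_x=\nabla_XX
-\lambda\big(v_t\,\phi_x\times X+v_x\,X\times\phi_t
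+v_y\,\phi_t\times\phi_x\big).
\label{red}
\end{equation}
Let $d$ denote the distance from a fixed point of $N$.

\state{Theorem 1.}{Suppose that there are constants $K,C\geq0$ such that
\begin{equation}
|p(X,\cdot)|\leq K|X|+C(1+d)\quad\mbox{on } N,
\qquad\mbox{and}\qquad mK^2<1 .
\label{hyp}
\end{equation}
Then all smooth initial data on $\R$ have a unique smooth solution of
(\ref{red}) on $\R^{1+1}$.}

No size, support or decay condition is placed on the data. If $N$ is
compact or $X=0$, we may take $K=0$, so that $\lambda$ and $v$ are
arbitrary.

\medskip\noindent{\bf Proof:} Composing the data with a smooth periodic
function of $x$ that equals $x$ on a large interval, and using uniqueness
in cones, we reduce to periodic data. Reversing time does not change $m$.
So it suffices to bound $d(\phi)$ and $\partial\phi$ for a periodic
solution on $0\leq t<T<\infty$. Integrals are taken over one period.

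\subsubsection*{Step 1: Conserved Energy}

We have
\[
\inf_{|b|<1}\frac{(v_t+b_1v_x+b_2v_y)^2}{1-|b|^2}
=\max(0,\,v_t^2-v_x^2-v_y^2),
\]
as one sees by taking $b$ parallel to $(v_x,v_y)$. Hence we can choose $b$
so that $\kappa=\lambda(v_t+b_1v_x+b_2v_y)$ satisfies
\begin{equation}
\kappa^2K^2<1-|b|^2 .
\label{kappa}
\end{equation}
Let $Z=\partial_t+b_1\partial_x+b_2\partial_y$ and
$j_\mu=g(\partial_\mu\psi,Z\psi)
-\frac12Z_\mu\, g(\partial^\nu\psi,\partial_\nu\psi)$. By (\ref{WM}),
\[
\partial^\mu j_\mu=\kappa\,dp(\psi_t,\psi_x,\psi_y)
=\kappa\big(\partial_t\,p(\psi_x,\psi_y)+\partial_x\,p(\psi_y,\psi_t)
+\partial_y\,p(\psi_t,\psi_x)\big).
\]
Every term is independent of $y$. Therefore $\int e\,dx$ is conserved,
where
\[
e=\tfrac12\big(|\phi_t|^2+|\phi_x|^2+|X|^2\big)
+g(\phi_t,\,b_1\phi_x+b_2X)+\kappa\,p(\phi_x,X).
\]

\subsubsection*{Step 2: Bounded Image}

Put $w=\phi_x-b_1b_2(1-b_1^2)^{-1}X$. Since $p(X,X)=0$,
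\[
2e=|\phi_t+b_1\phi_x+b_2X|^2+(1-b_1^2)|w|^2
+\frac{1-|b|^2}{1-b_1^2}\,|X|^2+2\kappa\,p(w,X).
\]
The coefficients of $|w|^2$ and $|X|^2$ have product $1-|b|^2$. So
(\ref{hyp}) and (\ref{kappa}) give constants $c_1,c_2>0$ with
\[
e\geq c_1\big(|\phi_t|^2+|\phi_x|^2\big)-c_2\big(1+d(\phi)^2\big).
\]
Let $I(t)=\int(1+d(\phi)^2)\,dx$. By Step 1,
$\int(|\phi_t|^2+|\phi_x|^2)\,dx\leq c_3I$. Then
$I'\leq I+\int|\phi_t|^2dx\leq(1+c_3)I$ almost everywhere. Thus $I$ and
$\int|\phi_x|^2dx$ are bounded for $t<T$, and hence so is $d(\phi)$. By
completeness, $\phi$ stays in a compact set.

\subsubsection*{Step 3: Bounded Derivatives}

Let $\alpha=\phi_t+\phi_x$ and $\beta=\phi_t-\phi_x$. Both
$(D_t-D_x)\alpha$ and $(D_t+D_x)\beta$ equal the right side of
(\ref{red}). Its only quadratic term is a multiple of
$\phi_t\times\phi_x$, which is orthogonal to $\alpha$ and to $\beta$. By
Step 2, the fields $X$, $\nabla X$ and $dp$ are bounded along $\phi$. Hence
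\[
\big|(\partial_t-\partial_x)|\alpha|^2\big|
+\big|(\partial_t+\partial_x)|\beta|^2\big|
\leq c_4\big(1+|\alpha|^2+|\beta|^2\big).
\]
Integrating along light rays and applying Gronwall's inequality, we bound
$\sup_x|\alpha|^2+\sup_x|\beta|^2$ for $t<T$. \QED

\medskip
Now let $G$ be a Lie group with left-invariant $g$ and $p$. Let $L,R$ lie
in its Lie algebra, and assume that right multiplication by $\exp(yR)$
preserves $g$ and $p$. The equivariant maps of \cite{AI} have the form
$\exp(yL)\Phi(t,x)\exp(yR)$. For these,
$|X|=|\mathrm{Ad}_{\Phi^{-1}}L+R|$ and $|p(X,\cdot)|\leq\|p\|\,|X|$. Taking
$K=\|p\|$ or $K=0$ in Theorem 1 gives the following.

\state{Corollary 1.}{Left, right and conjugate equivariant wave maps with
torsion into $G$ exist globally for all smooth data if $m\|p\|^2<1$. If the
adjoint orbit of $L$ is bounded, in particular if $G$ is compact or $L=0$,
they exist globally for all $\lambda$ and $v$.}

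\noindent{\bf Remark 1:} The corollary also covers the frame field systems
of \cite{AI}, on the line or the circle. Their data consist of the left
trivialized derivatives $\hat E,\hat H,\hat B$ in the directions $x,y,t$,
subject to $\hat H'=-[\hat E,\hat H-R]$. Solving
$\hat\Phi^{-1}\hat\Phi'=\hat E$ on $\R$ turns this constraint into
$\hat H=\mathrm{Ad}_{\hat\Phi^{-1}}L+R$ with $L$ constant. Periodicity of
the frame fields is preserved, by uniqueness.

\section{\head{SHARPNESS OF THE COUPLING CONDITION}}

Let $G=\R\ltimes\R^2$ be hyperbolic three-space, with the product
$(s,w)(s',w')=(s+s',w+e^{-s}w')$ and the left-invariant metric
$g=ds^2+e^{2s}|dw|^2$. For $\theta\in\{0,1\}$ put
\[
p=f(s)\,dw^1\wedge dw^2,\qquad f(s)=e^{2s}+\theta e^s .
\]
A constant translation $X$ in the variable $w$ generates a left
multiplication, preserves $p$, and satisfies the first part of (\ref{hyp})
with $K=1$. When $\theta=0$, the form $p$ is left-invariant and $\|p\|=1$.

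\state{Theorem 2.}{Suppose that $m>1$ and $\theta=0$, or that $m=1$ and
$\theta=1$. Then there is a smooth left equivariant solution of (\ref{WM})
that blows up in finite time. Its frame fields depend on $t$ only.}

So the inequality $mK^2<1$ in Theorem 1 is optimal, and some restriction on
the coupling is necessary for general Lie groups.

\medskip\noindent{\bf Proof:} Rotate the plane so that $v_y=0$, and try
\[
s=s(t),\qquad w^1=-\lambda v_t\,x+A(t),\qquad w^2=y .
\]
The Euler--Lagrange equation of (\ref{action}) for $w^2$ holds identically.
The one for $w^1$ says that $e^{2s}\dot A+\lambda v_xf(s)$ is constant, and
we take the constant to be zero. The one for $s$ is then
\[
\ddot s=e^{2s}\big(\dot A^2-\lambda^2v_t^2-1\big)
+f'(s)\big(\lambda^2v_t^2+\lambda v_x\dot A\big)
=(m-1)e^{2s}+\theta m\,e^s .
\]
In the two cases it has the solutions $e^{-s}=\sqrt{m-1}\,(T-t)$ and
$e^{s}=2(T-t)^{-2}$. Every spatial translation acts on this map by a
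translation of $w$, so the map is left equivariant in the original
coordinates as well. The frame fields are the pull-backs of $ds$,
$e^sdw^1$ and $e^sdw^2$, whose components depend on $t$ only. \QED

\section{\head{A COLLAPSING SPHERE WITH A SMOOTH FORCE}}

Fix $c\in\R$ and $0<\delta<1$. For maps $u$ into $\R^3$, with the usual
cross product, let
\begin{gather*}
\cM(u)=-u_{tt}+u_{xx}+u_{yy}-2h(u)\,(u_x+cu_t)\times u_y,\\
h(u)=1+\delta(|u|^2-1).
\end{gather*}
The inverse stereographic projection
\[
W(\xi)=\frac{(2\xi_1,\,2\xi_2,\,|\xi|^2-1)}{1+|\xi|^2}
\]
is a static solution of $\cM=0$. Indeed, with $W_j=\partial_jW$ and
$\Lambda=4(1+|\xi|^2)^{-2}$,
\begin{equation}
W_j\cdot W_k=\Lambda\delta_{jk},\qquad W_1\times W_2=-\Lambda W,\qquad
\Delta W=-2\Lambda W .
\label{W}
\end{equation}
At infinity $W$ tends to $e_3=(0,0,1)$.

We make the sphere shrink at the rate $\ell(t)=e^{1/t}$ as $t\uparrow0$. Put
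\[
r=\sqrt{x^2+y^2},\qquad \xi=(x,y)/\ell,\qquad \rho=\sqrt{r^2+\ell^2},
\]
and work on $\Omega=\{-1<t<0,\ r<1\}$. We define classes of smooth
functions on $\Omega$ by bounds on all space-time derivatives:
\[
\cB:\ |\partial^\alpha f|\leq C_\alpha\,\rho^{-|\alpha|},\qquad\quad
\cO^k:\ |\partial^\alpha f|\leq C_\alpha\,\ell^{1/2}\rho^{k-|\alpha|}.
\]
Let $\cO^\infty=\bigcap_k\cO^k$. The class $\cB$ is an algebra containing
$\cO^0$. Multiplication by $\cB$ preserves $\cO^k$, and multiplication by a
first derivative of an element of $\cB$ maps $\cO^k$ to $\cO^{k-1}$. A
function in $\cO^\infty$, extended by zero to $t\geq0$, is smooth, because
each of its derivatives is $O(\ell^{1/2})$.

\state{Proposition 1.}{There is a smooth map $u:\Omega\to\R^3$ such that
$u-W(\xi)\in\cO^0$ and $\cM(u)\in\cO^\infty$.}

\noindent{\bf Proof:} We solve the equation in powers of $\ell$ and then
sum the series. The coefficients are allowed to grow in $\xi$, and this
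removes all but two solvability conditions.

\subsubsection*{Step 1: Symbol Classes}

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}=\rho/\ell$. Let $\cS^k$ be the
set of smooth functions on $\R^2$ with
\[
|\partial^\alpha w|\leq C_{\alpha,\varepsilon}
\langle\xi\rangle^{k-|\alpha|+\varepsilon}
\quad\mbox{for all $\alpha$ and all $\varepsilon>0$.}
\]
Let $\cP^k$ be the set of polynomials in $1/t$ with coefficients in
$\cS^k$. Orders add under multiplication, and $W-e_3\in\cS^{-1}$. Since
$\dot\ell=-t^{-2}\ell$,
\[
\partial_t\big(\ell^nw(t,\xi)\big)=\ell^nD_nw,\qquad
D_n=\partial_t+t^{-2}(\xi\cdot\nabla_\xi-n),
\]
and $D_n$ preserves $\cP^k$. If $w\in\cP^{n-1}$, then for some $M$
\[
|\partial_t^j\partial_{x,y}^\alpha(\ell^nw)|\leq
C|t|^{-M}\,\ell\,\rho^{n-1-|\alpha|}\langle\xi\rangle^{1/4}.
\]
On $\Omega$ we have $\langle\xi\rangle\leq2/\ell$, and
$|t|^{-M}\ell^{1/4}$ is bounded. Therefore
\begin{equation}
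w\in\cP^{n-1}\quad\Longrightarrow\quad \ell^nw(t,\xi)\in\cO^{n-1}.
\label{rule}
\end{equation}
For $W$ itself there is no loss of $\varepsilon$:
\begin{equation}
|\partial_t^j\partial_{x,y}^\alpha(W(\xi)-e_3)|\leq
C|t|^{-2j}\,\ell\,\rho^{-1-|\alpha|}.
\label{Wbound}
\end{equation}
Hence $W(\xi)\in\cB$ and $W(\xi)-e_3\in\cO^{-1}$.

\subsubsection*{Step 2: The Recursion}

We look for $u\sim\sum_{n\geq0}\ell^nu_n(t,\xi)$ with $u_0=W$ and
$u_n\in\cP^{n-1}$ for $n\geq1$. The coefficient of $\ell^n$ in
$\ell^2\cM(u)$ is
\begin{align}
M_n=\Delta u_n-D_{n-2}^2u_{n-2}
&-2\sum_{i+j+k=n}h_i\,\partial_1u_j\times\partial_2u_k\nonumber\\
&-2c\sum_{i+j+k=n-1}h_i\,D_ju_j\times\partial_2u_k .
\label{Mn}
\end{align}
Here $\Delta,\partial_1,\partial_2$ act on $\xi$, and terms with a negative
index are omitted. Also $h_0=1$, and
$h_i=\delta\sum_{j+k=i}u_j\cdot u_k$ for $i\geq1$. For all $i,j\geq0$,
\[
h_i\in\cP^i,\qquad \nabla u_j\in\cP^{j-2},\qquad D_ju_j\in\cP^{j-1}.
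\]
So every term of (\ref{Mn}) lies in $\cP^{n-3}$.

By (\ref{W}), $M_0=0$. For $n\geq1$ we have $M_n=\cL u_n-f_n$, where
$f_n\in\cP^{n-3}$ depends only on $u_0,\dots,u_{n-1}$, and
\begin{equation}
\cL w=\Delta w-2(\partial_1w\times W_2+W_1\times\partial_2w)
+4\delta\Lambda\,(W\cdot w)W .
\label{L}
\end{equation}
We solve $\cL u_n=f_n$ by applying Proposition A of the appendix to the
coefficient of each power of $1/t$. For $n\geq3$, part (1) gives
$u_n\in\cP^{n-1}$ with no condition on $f_n$. It remains to treat $n=1$ and
$n=2$.

\subsubsection*{Step 3: The First Two Orders}

We have
\[
f_1=2c\,D_0W\times W_2=-2c\,t^{-2}\xi_1\Lambda W .
\]
This is parallel to $W$, so part (3) of Proposition A gives $u_1\in\cP^0$.

For $j=1,2$, let $\sigma_j$ change the sign of the $j$th coordinate in
$\R^2$ or $\R^3$, and put $(\cR_jw)(\xi)=\sigma_jw(\sigma_j\xi)$. Then
$\cR_jW=W$ and $\cR_j(w\times w')=-\cR_jw\times\cR_jw'$. The operator
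$\cR_j$ anticommutes with $\partial_j$, and commutes with the other
derivative and with $D_n$. It follows that $\cR_j$ commutes with $\cL$.
Since $\cR_1f_1=-f_1$ and $\cR_2f_1=f_1$, we may replace $u_1$ by
$\frac14(1-\cR_1)(1+\cR_2)u_1$. Then $\cR_1u_1=-u_1$ and $\cR_2u_1=u_1$.

Now consider the terms of $f_2$. Each is invariant under $\cR_2$. Under
$\cR_1$, a term changes sign once for each factor $u_1$, and once more if
it comes from the last sum in (\ref{Mn}). Terms from the first sum contain
two factors $u_1$, terms from the last sum contain one, and $D_0^2W$
contains none. So $f_2$ is invariant under $\cR_1$ as well. Because
$\cR_jW_j=-W_j$, the absolutely convergent integrals
$\int f_2\cdot W_j\,d\xi$ vanish for $j=1,2$. Part (2) of Proposition A now
gives $u_2\in\cP^1$.

\subsubsection*{Step 4: Summation}

Let $u^{(J)}=\sum_{n\leq J}\ell^nu_n$ with $J\geq1$. Then $\cM(u^{(J)})$ is
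a finite sum of terms $\ell^{n-2}w$ with $n>J$ and $w\in\cP^{n-3}$. By
(\ref{rule}),
\begin{equation}
\cM(u^{(J)})\in\cO^{J-2}.
\label{trunc}
\end{equation}

Fix a smooth function $0\leq\chi\leq1$ that equals $1$ on $[0,1]$ and $0$
on $[2,\infty)$. Since
$|\partial^\alpha\rho^2|\leq C_\alpha\rho^{2-|\alpha|}$, the functions
$\chi(\rho/\varepsilon)$ are bounded in $\cB$ uniformly in $\varepsilon$.
By (\ref{rule}) we can choose $0<\varepsilon_n\leq2^{-n}$ so small that
\[
\big|\partial^\alpha\big(\chi(\rho/\varepsilon_n)\,\ell^nu_n\big)\big|
\leq2^{-n}\ell^{1/2}\rho^{n-2-|\alpha|}\qquad\mbox{for }|\alpha|\leq n .
\]
Define
\[
u=W(\xi)+\sum_{n\geq1}\chi(\rho/\varepsilon_n)\,\ell^nu_n .
\]
The sum is locally finite on $\Omega$. Its tail $\sum_{n>J}$ lies in
$\cO^J$ for every $J\geq0$. Each $(1-\chi(\rho/\varepsilon_n))\ell^nu_n$
lies in $\cO^\infty$, since $\rho\geq\varepsilon_n$ on its support. Hence
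$u-W(\xi)\in\cO^0$ and $u-u^{(J)}\in\cO^J$.

Both $u$ and $u^{(J)}$ lie in $\cB$, and $\cM$ is a polynomial in which
every term has two derivatives. So $\cM(u)-\cM(u^{(J)})\in\cO^{J-2}$.
Together with (\ref{trunc}), this gives $\cM(u)\in\cO^{J-2}$ for every $J$.
\QED

\section{\head{BLOW-UP AT ARBITRARILY SMALL ENERGY}}

As in \cite{AI}, data have compact support if, outside a compact set, the
map is constant and its time derivative is zero.

\state{Theorem 3.}{Let $\lambda v\neq0$, and let $N$ be any closed manifold
of dimension at least six. There are a smooth metric $g$ and a smooth
two-form $p$ on $N$ with the following property. For every $\varepsilon>0$
there are smooth compact support initial data, with energy
$E<\varepsilon$, whose solution of (\ref{WM}) is smooth on a finite
interval $0\leq t<T$ and satisfies
\[
\sup_{\R^2}|\partial\psi(t,\cdot)|\to\infty\quad\mbox{as }t\uparrow T .
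\]
The form $p$ does not depend on $\lambda v$. If $N$ is a torus, $g$ can be
taken arbitrarily close in $C^\infty$ to a flat metric.}

The target does not depend on $\varepsilon$. The conserved energy is small
too, since its absolute value is at most $(1+|\lambda v_t|\,\|p\|)E$.

\medskip\noindent{\bf Proof:} Take a chart of $N$ with coordinates
$(U,z,\hat z)\in\R^3\times\R^3\times\R^{\dim N-6}$ that contains the closed
ball of radius 3. Choose a metric $g_0$ and a two-form $p$ on $N$ such
that, on this ball, $g_0$ is Euclidean and
\[
dp=(1+|U|^2)\,dU^1\wedge dU^2\wedge dU^3 .
\]
On a torus we can take $g_0$ flat. The metric $g$ will be a perturbation of
$g_0$. Our maps will have $\hat z=0$ and the perturbation will not depend
on $\hat z$ near $\hat z=0$, so the equations for $\hat z$ will hold
trivially.

\subsubsection*{Step 1: The Boost}

In this proof the original coordinates are called $(t',x',y)$. After a
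rotation, $v=v_t'\,dt'+v_x'\,dx'$. Let $\frac12\leq|\beta|<1$ with
$\beta v_t'v_x'\geq0$, and let $\gamma=(1-\beta^2)^{-1/2}$. Introduce
coordinates ${\bf x}=(t,x,y)$ by
\[
t'=\gamma(t+\beta x),\qquad x'=\gamma(x+\beta t).
\]
In these coordinates $v_y=0$ and
$|v_t|=\gamma|v_t'+\beta v_x'|\geq\frac12\gamma(|v_t'|+|v_x'|)$. Define
real numbers $a$, $c$, $\delta$ by
\[
\lambda v_t\,a(1+a^2)=2,\qquad c=-v_x/v_t,\qquad \delta=a^2/(1+a^2).
\]
Then $0<\delta<1$, and
\begin{equation}
|a|\leq C_0/\gamma
\label{amp}
\end{equation}
with $C_0$ independent of $\gamma$.

Let $u$ be given by Proposition 1, and put $\bar U=au$ and $F=a\cM(u)$.
With $\Box=\partial^\mu\partial_\mu$, our choice of constants gives
\begin{equation}
\Box\bar U-\lambda(1+|\bar U|^2)
\big(v_t\,\bar U_x\times\bar U_y+v_x\,\bar U_y\times\bar U_t\big)=F .
\label{forced}
\end{equation}
Extend $\bar U$ by $ae_3$ and $F$ by zero for $t\geq0$. Since
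$u-e_3\in\cO^{-1}$, the map $\bar U$ is smooth on
$\tilde\Omega=\{|t|<1,\ r<1\}$ except at the origin. The functions $F$,
$F\cdot\bar U$ and $F\cdot\partial_\mu\bar U$ lie in $\cO^\infty$. They are
therefore smooth on all of $\tilde\Omega$ and vanish for $t\geq0$.

\subsubsection*{Step 2: Absorbing the Force}

Label the coordinates $z^\mu$ by $\mu=t,x,y$. Consider a metric
$g_0+P_{\mu\nu}(U,z)\,dz^\mu dz^\nu$, and write
$\tr P=\eta^{\mu\nu}P_{\mu\nu}$. For the map $U=\bar U({\bf x})$,
$z={\bf x}$, the Euler--Lagrange equations of (\ref{action}) become, in
view of (\ref{forced}),
\begin{align}
F&=\tfrac12(\nabla_U\tr P)(\bar U,{\bf x}),\label{ELU}\\
\partial^\nu\big[P_{\mu\nu}(\bar U({\bf x}),{\bf x})\big]
&=\tfrac12(\partial_{z^\mu}\tr P)(\bar U,{\bf x}).\label{ELz}
\end{align}
There is no torsion term in (\ref{ELz}), because $dp$ involves only $U$. We
take
\[
P_{\mu\nu}(U,z)=S_{\mu\nu}(z)
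+\tfrac23\,\eta_{\mu\nu}\,F(z)\cdot\big(U-\bar U(z)\big)
\]
with $S$ symmetric. Then (\ref{ELU}) holds, and (\ref{ELz}) reads
\begin{equation}
\partial^\nu\big(S_{\mu\nu}-\tfrac12\eta_{\mu\nu}\tr S\big)=\omega_\mu,
\qquad \omega_\mu:=-F\cdot\partial_\mu\bar U .
\label{div}
\end{equation}
To solve (\ref{div}), define a symmetric tensor $\Theta$ as follows, with
$i,j\in\{x,y\}$:
\[
\Theta_{ij}=0,\qquad \Theta_{ti}=-\int_0^t\omega_i\,dt,\qquad
\Theta_{tt}=\int_0^t
\big(\partial_x\Theta_{tx}+\partial_y\Theta_{ty}-\omega_t\big)\,dt .
\]
Then $\partial^\nu\Theta_{\mu\nu}=\omega_\mu$, and
$S=\Theta-\eta\tr\Theta$ satisfies $S-\frac12\eta\tr S=\Theta$.

By Step 1, the tensor $P$ is smooth on $\R^3\times\tilde\Omega$ and
vanishes for $z^t\geq0$. In particular it vanishes to infinite order at
$z=0$.

\subsubsection*{Step 3: One Metric for All Boosts}

Carry out Steps 1 and 2 for a sequence $\gamma_k\to\infty$ with
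$|a_k|\leq\frac14$, obtaining $\bar U_k$ and $P^{(k)}$. Choose disjoint
balls in $\{|z|<1\}$, with centres $z_k$, and put
\[
g=g_0+\chi\big(|(U,\hat z)|\big)\sum_k\chi\big(|z-z_k|/r_k\big)\,
P^{(k)}_{\mu\nu}(U,z-z_k)\,dz^\mu dz^\nu .
\]
Because $P^{(k)}$ vanishes to infinite order at $z=0$, the $k$th term tends
to zero in $C^\infty$ as $r_k\to0$. Given an integer $j$, choose $r_k$ so
that this term is supported over the $k$th ball and has $C^{k+j}$ norm at
most $2^{-k-j}$. For large $j$ we obtain a smooth metric with
$\frac12g_0\leq g\leq2g_0$, as close to $g_0$ in $C^\infty$ as we wish.

Near the origin $|\bar U_k|\leq2|a_k|\leq\frac12$, so the cutoffs equal one
near the image of
\[
\psi_k({\bf x})=\big(\bar U_k({\bf x}),\,z_k+{\bf x},\,0\big).
\]
Here ${\bf x}$ denotes the $k$th boosted coordinates. By Step 2, $\psi_k$
is a smooth solution of (\ref{WM}), with target $(N,g,p)$, on a punctured
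neighbourhood of the origin. On the axis $r=0$, Proposition 1 gives
\begin{equation}
|\partial_x\bar U_k|\geq|a_k|\big(2\ell^{-1}-C\ell^{-1/2}\big)\to\infty
\quad\mbox{as }t\uparrow0 .
\label{blow}
\end{equation}

\subsubsection*{Step 4: The Initial Data}

Fix $k$ and drop it from the notation. Constants called $C$ may now depend
on $k$. Let $q=(ae_3,z_k,0)$ and $r'=(x'^2+y^2)^{1/2}$. For small $\tau>0$,
prescribe at time $t'=-\tau$ the compact support data
\begin{equation}
\Big(q+\chi(r'/4\tau)(\psi-q),\ \ \chi(r'/4\tau)\,\partial_{t'}\psi\Big).
\label{data}
\end{equation}
In the region $-\tau\leq t'<0$, $r'\leq3\tau-t'$, the solution is $\psi$.

To find the solution elsewhere, note that on the initial disc
$r'\leq8\tau$ we have $|t|\leq C\tau$, so that $\ell\leq e^{-1/(C\tau)}$
wherever $t<0$. Where $r'\geq\tau$ we also have
$r\geq(1-|\beta|)\tau$. Since $u-e_3\in\cO^{-1}$ and $z-z_k$ is linear,
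\begin{equation}
\tau^{|\alpha|}\,|\partial^\alpha(\psi-q)|\leq C_\alpha\tau
\qquad\mbox{for } t'=-\tau,\ \ \tau\leq r'\leq8\tau .
\label{annulus}
\end{equation}
Insert the further factor $1-\chi(r'/\tau)$ next to each cutoff in
(\ref{data}), and rescale by $\tau$. By (\ref{annulus}), the resulting data
tend to a constant in $C^\infty$ as $\tau\to0$. So for small $\tau$ they
have a smooth solution up to $t'=0$. It is the solution with data
(\ref{data}) in the region $r'\geq3\tau+t'$.

The two regions overlap, and the two solutions agree on the overlap by
uniqueness. Hence (\ref{data}) has a smooth solution for $-\tau\leq t'<0$.
By (\ref{blow}), its first derivatives blow up as $t'\uparrow0$.

\subsubsection*{Step 5: Small Energy}

Let $E_\tau$ be the energy (\ref{energy}) of the data (\ref{data}), in the
original coordinates. The component $z$ and the annulus $r'\geq4\tau$
contribute $O(\tau^2)$, by (\ref{annulus}). The initial surface is the
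graph $t=t_0-\beta x$, where $t_0=-\tau/\gamma$, and on it
$dx'dy=\gamma^{-1}dx\,dy$. The boost multiplies the length of a gradient by
at most $2\gamma$. Therefore
\[
E_\tau\leq4\gamma a^2\int|\partial u|^2\,dx\,dy+O(\tau^2),
\]
where the integral is over the part of the graph with $r\leq C\tau$ and
$t<0$. By (\ref{Wbound}) and Proposition 1,
\[
|\partial u|^2\leq C_1\,\ell^2\rho^{-4}+C\,\ell\,\rho^{-2},
\]
where $C_1$ is an absolute constant.

The second term is at most $C/r$, so its integral is $O(\tau)$. For the
first term we split the domain. Where $r\geq t_0^2$, it is at most
$C_1t_0^{-8}e^{-2/(C\tau)}$, which tends to zero. Where $r\leq t_0^2$, we
have $|1/t-1/t_0|\leq2$ for small $\tau$, so $\ell(t)$ is within a factor
$e^2$ of $\ell_0=\ell(t_0)$. The integral over this part is then at most an
absolute multiple of
$\int_{\R^2}\ell_0^2(r^2+\ell_0^2)^{-2}dx\,dy=\pi$.

Using (\ref{amp}), we conclude that
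\[
\limsup_{\tau\to0}E_\tau\leq C_2\,\gamma_ka_k^2\leq C_2C_0^2/\gamma_k ,
\]
with $C_2$ absolute. Taking $k$ large and then $\tau$ small gives
$E_\tau<\varepsilon$. A translation in time completes the proof. \QED

\section{\head{CONCLUDING REMARKS}}

For compact targets, Theorems 1 and 3 separate the reduced problem from the
full one. Translation equivariant solutions are global for all data and all
couplings. For the full equation, no smallness of the energy and of the
nonzero coupling guarantees regularity on every such target. Although
(\ref{WM}) has the scaling of the wave map equation, there is in general no
energy threshold of the kind found in \cite{Tat,ST}.

Two questions are not settled here. First, the example at $m=1$ in
Theorem 2 uses a form $p$ that is not left-invariant, so the borderline
case $m\|p\|^2=1$ of Corollary 1 remains open. Second, the metric in
Theorem 3 is smooth but not analytic, and the construction uses three extra
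target dimensions. Proposition 1 and (\ref{forced}) give blow-up with a
smooth force for the flat target $\R^3$ with $dp=(1+|U|^2)\,dU^1\wedge
dU^2\wedge dU^3$. We have not shown that the force can be removed on that
target, nor that small energy blow-up occurs for any Lie group with
left-invariant $g$ and $p$.

\section*{\head{APPENDIX}}

For $\delta=0$ the kernel of the operator (\ref{L}) is well understood
\cite{Isobe,CM}. Taking $0<\delta<1$ removes its part parallel to $W$,
which would otherwise obstruct the construction of $u_1$.

\state{Proposition A.}{Let $k\geq-2$ be an integer, and let $f\in\cS^k$
take values in $\R^3$. Then $\cL w=f$ has a solution $w\in\cS^{k+2}$ in
each of the following cases.
\begin{enumerate}
\item $k\geq0$.
\item $k=-1$, and $\int f\cdot W_j\,d\xi=0$ for $j=1,2$.
\item $f$ is everywhere parallel to $W$.
\end{enumerate}}

\noindent{\bf Proof:} Identify $\xi$ with $\xi_1+i\xi_2$, and let
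$\partial$ and $\bar\partial$ be the complex derivatives, so that
$\Delta=4\partial\bar\partial$.

\subsubsection*{Step 1: The Cauchy--Riemann Operator}

We claim that for $G\in\cS^j$ the equation $\bar\partial H=G$ has a
solution $H\in\cS^{j+1}$ if $j\geq-2$, and also if $j=-3$ and $\int G=0$.
By conjugation the same is then true for $\partial$.

For $j\geq-2$, take
\[
H(\xi)=\frac1\pi\int\Big(\frac1{\xi-\xi'}
+{\bf 1}_{|\xi'|>1}\sum_{l=0}^{j+1}\frac{\xi^l}{\xi'^{\,l+1}}\Big)
G(\xi')\,d^2\xi' ,
\]
where the sum is empty if $j=-2$. Let $0<\varepsilon<1$. For
$|\xi'|>2\langle\xi\rangle$ the kernel is $O(|\xi|^{j+2}|\xi'|^{-j-3})$, so
this region contributes $O(\langle\xi\rangle^{j+1+\varepsilon})$. In the
remaining region each term separately obeys the same bound, because
$j+\varepsilon>-2$ and $l\leq j+1$.

For $j=-3$, take $H=\pi^{-1}\int G(\xi')(\xi-\xi')^{-1}d^2\xi'$. Since
$\int G=0$, the function $\xi H$ is the same transform of
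$\xi G\in\cS^{-2}$. Hence $H=O(\langle\xi\rangle^{-2+\varepsilon})$.

In both cases $\bar\partial H=G$. The bounds on derivatives follow from
interior elliptic estimates on discs of radius $\langle\xi\rangle/2$.

\subsubsection*{Step 2: Splitting of the Operator}

For a real function $\varphi$ and a complex function $\zeta=A+iB$, write
$dW(\zeta)=AW_1+BW_2$. We claim that
\begin{align}
\cL(\varphi W)&=\big(\Delta\varphi+(2+4\delta)\Lambda\varphi\big)W,
\label{normal}\\
\cL\big(dW(\zeta)\big)&=
dW\big(4\Lambda^{-1}\partial(\Lambda\bar\partial\zeta)\big).
\label{tangent}
\end{align}
The first formula follows from (\ref{W}) and the identities
$W\times W_2=W_1$ and $W_1\times W=W_2$. For the second, translation
invariance gives $\cL W_j=0$. So the left side equals
\[
dW(\Delta\zeta)+2\nabla A\cdot\nabla W_1+2\nabla B\cdot\nabla W_2
+2(\partial_1A+\partial_2B)\Lambda W .
\]
With $n=\partial\log\Lambda$, we have
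\[
\partial_1W_1=dW(n)-\Lambda W,\quad \partial_2W_1=dW(in),\quad
\partial_2W_2=-dW(n)-\Lambda W .
\]
The terms parallel to $W$ cancel, leaving
$dW(\Delta\zeta+4n\,\bar\partial\zeta)$. This is (\ref{tangent}).

Now decompose
\[
f=f^0W+dW(G/\Lambda),\qquad f^0=f\cdot W,\qquad G=f\cdot W_1+i\,f\cdot W_2 .
\]
Then $f^0\in\cS^k$ and $G\in\cS^{k-2}$. We treat the two parts separately.

\subsubsection*{Step 3: The Tangential Part}

In case (3), $G=0$. In cases (1) and (2), Step 1 gives $H\in\cS^{k-1}$ with
$4\partial H=G$. It then gives $\zeta\in\cS^{k+4}$ with
$\bar\partial\zeta=H/\Lambda\in\cS^{k+3}$. So $dW(\zeta)\in\cS^{k+2}$, and
by (\ref{tangent}) its image under $\cL$ is $dW(G/\Lambda)$.

\subsubsection*{Step 4: The Normal Part}

We must solve $\Delta\varphi+(2+4\delta)\Lambda\varphi=f^0$ in
$\cS^{k+2}$. Using Step 1 twice and taking the real part, we find
$\varphi'\in\cS^{k+2}$ with $\Delta\varphi'=f^0$. Subtracting $\varphi'$
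leaves a source in $\cS^{k-2}$. After finitely many repetitions the
remaining source $f^1$ lies in $\cS^{-3}$.

On the unit sphere, whose metric is $\Lambda|d\xi|^2$, the remaining
equation is
\[
(\Delta_{\mathbb{S}^2}+2+4\delta)\varphi=f^1/\Lambda ,
\]
and the right side lies in $L^{3/2}(\mathbb{S}^2)$. The number $2+4\delta$
lies strictly between the consecutive eigenvalues $2$ and $6$ of
$-\Delta_{\mathbb{S}^2}$. So there is a solution in
$W^{2,3/2}(\mathbb{S}^2)$, and it is bounded by Sobolev embedding. Interior
estimates on discs of radius $\langle\xi\rangle/2$ show that it lies in
$\cS^0\subset\cS^{k+2}$. By (\ref{normal}), this completes the proof. \QED

\end{document}
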